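\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{\sc Definition}
\newtheorem*{remarks*}{\sc Remarks}

\newcommand{\loc}{{\rm loc}}
\newcommand{\LL}{\text{\it \L}}

\begin{document}

\title[Kolmogorov operator with Gilbarg-Serrin matrix]{A short proof of gradient bounds for the Kolmogorov operator with Gilbarg-Serrin matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a=I+c|x|^{-2}x\otimes x$, $c>-1$, and let $b$ be a form-bounded vector field on $\mathbb R^d$, $d\geq 3$. We give a short proof of the theorem of Kinzebulatov and Sem\"{e}nov on the $L^q\rightarrow W^{1,qd/(d-2)}$ regularity of the resolvent of $-\nabla\cdot a\cdot\nabla+b\cdot\nabla$. The theorem is deduced from one inequality that contains no drift, and the matrix is never smoothed. A single weaker condition replaces the original constraints on $c$, $q$ and the form-bound. We also correct a misprint in the original statement.
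\end{abstract}

\maketitle

The subject of this note is the operator
\begin{equation}
\label{op}
-\nabla\cdot a\cdot\nabla+b\cdot\nabla,\qquad a(x)=I+c|x|^{-2}x\otimes x,\quad c>-1,
\end{equation}
on $\mathbb R^d$, $d\geq 3$. The matrix $a$ goes back to Gilbarg and Serrin \cite{GS}. Its discontinuity at the origin is scale invariant, and so the integrability of the gradient of a solution depends on the size of $c$. The drift may have singularities of the same critical order.

\begin{definition*}
We write $b\in\mathbf F_\delta$ ($b$ is form-bounded) if $|b|\in L^2_{\loc}$ and, for some $\lambda=\lambda_\delta>0$,
\begin{equation}
\label{fb}
\|b\varphi\|_2^2\leq\delta\|\nabla\varphi\|_2^2+\lambda\delta\|\varphi\|_2^2,\qquad\varphi\in W^{1,2}.
\end{equation}
\end{definition*}

For $c=0$, $q\geq2$ and $q\sqrt\delta<2$, Kovalenko and Sem\"{e}nov \cite{KS} showed that the resolvent of \eqref{op} maps $L^q$ to $W^{1,qd/(d-2)}$. They tested the equation with $-\nabla\cdot(|\nabla u|^{q-2}\nabla u)$. Kinzebulatov and Sem\"{e}nov extended this to $c\neq0$ in \cite[Theorem 2]{KiS1}, the main result of that paper. They smooth the matrix, derive a separate identity for each sign of $c$, carry the drift and the smoothing factor through several cases, and then remove the smoothing by a convergence theorem. The same method covers more general matrices, see \cite{KiS3} and \cite[Remark 6]{Ki}, but it then imposes stronger constraints on the matrix in \eqref{op}. We know of no other proof in the range of \cite{KiS1}.

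The proof below rests on three observations.

\smallskip

(a) The test function has a bound that does not use the equation and loses nothing in the constant (Lemma \ref{lem_bochner}). Hence $b\cdot\nabla u$ can be moved to the right-hand side, and it takes no part in the integrations by parts that give the gradient bound.

(b) For $c\leq0$, $\nabla\cdot a\cdot\nabla$ is the Laplacian of a convex cone. By Bochner's formula, this case is no harder than $c=0$. For $c>0$ one radial term remains, and completing one square disposes of it (Lemma \ref{lem_radial}).

(c) The operator $-\nabla\cdot a\cdot\nabla$ has an explicit core of Gaussians (Lemma \ref{lem_core}), so we can compute with $a$ itself.

\smallskip

Several ingredients are borrowed. The test function is that of \cite{KS}, with the gradient measured on the cone if $c<0$, and Lemma \ref{lem_bochner} reorganizes the quadratic estimates of that paper. The computation in Lemma \ref{lem_radial}, including the choice of $\theta$, is the unsmoothed form of the one for $c>0$ in \cite{KiS1}. For $a=I$, the idea of estimating the drift-free equation first appears in \cite{Ki}. Separation of variables for these matrices is used in \cite{MSS,MNS}, and the Gaussians in (c) are the classical Hecke-Bochner functions with non-integer exponents. The existence of the semigroup is known \cite{KiS2}; Appendix \ref{app_exist} gives a short proof.

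\medskip

\textbf{1.~}To state the results, put $r=|x|$, $\omega=x/r$, $\langle h\rangle=\int_{\mathbb R^d}h\,dx$ and $\langle h,k\rangle=\langle h\cdot k\rangle$. All functions are real. For $q\geq2$ set
\[
\nu:=1\wedge(1+c),\qquad\delta_1:=\nu^{-2}\delta,\qquad\kappa:=\frac{d-2}{q},\qquad\theta:=\frac1{2(d-1)},
\]
\[
\ell:=d-1-2\kappa-(q-1-\theta)\kappa^2=(1-\kappa)(d-1-\kappa)+\theta\kappa^2,
\]
\[
\sigma:=1-\frac{c_+\ell_+}{(q-1)\kappa^2}\qquad(s_+:=s\vee0).
\]
In particular, $\sigma=1$ if $c\leq0$. We measure gradients by
\[
V\equiv V(u):=(\nabla u\cdot a_0\cdot\nabla u)^{\frac12},\qquad a_0:=I-(1-\nu)\,\omega\otimes\omega,
\]
so that $\sqrt\nu\,|\nabla u|\leq V\leq|\nabla u|$.

Let $A_2$ be the self-adjoint operator of the form $\langle\nabla u\cdot a\cdot\nabla v\rangle$ on $W^{1,2}$. We take the standard theory of \emph{bounded} drifts for granted \cite[Ch.\,4]{O}. Namely, if $|b|\in L^\infty$, then $-(A_2+b\cdot\nabla)$ with domain $D(A_2)$ generates a holomorphic semigroup on $L^2$. This semigroup preserves positivity, contracts $L^\infty$, and induces consistent $C_0$ semigroups $e^{-t\Lambda_p(a,b)}$ on $L^p$, $1<p<\infty$. For $b=0$ these are contractions, and we write $A_p:=\Lambda_p(a,0)$.

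\begin{theorem}[$-\nabla\cdot a\cdot\nabla$]
\label{thm1}
Let $d\geq3$, $c>-1$, $q\geq2$ and $\sigma>0$. If $u\in D(A_q)$, then $u\in W^{1,q}$, $V^{\frac q2}\in W^{1,2}$ and, for every $\mu>0$,
\begin{equation}
\tag{$\star$}
\label{key}
\frac{2\sigma\mu}{q-1}\|V\|_q^q+\frac{4\sigma^2\nu}{q^2}\|\nabla V^{\frac q2}\|_2^2\leq\big\langle|(\mu+A_q)u|^2\,V^{q-2}\big\rangle.
\end{equation}
If $q=2$, then also $\|\nabla^2u\|_2\leq C(d,c)\|(\mu+A_2)u\|_2$.
\end{theorem}

Call a sequence of bounded vector fields $b_n$ \emph{admissible} for $b\in\mathbf F_\delta$ if $b_n\rightarrow b$ in $L^2_{\loc}$ and all $b_n$ satisfy \eqref{fb} with the same $\delta$, $\lambda$. The truncations $\mathbf 1_{\{|b|\leq n\}}b$ are admissible. So are the mollified truncations used in \cite{KiS1}, by Jensen's inequality and the translation invariance of the right-hand side of \eqref{fb}. Thus the operator $\Lambda_q(a,b)$ below is the one constructed in \cite[Theorem A.1]{KiS1}.

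\begin{theorem}[$-\nabla\cdot a\cdot\nabla+b\cdot\nabla$]
\label{thm2}
Let $d\geq3$, $c>-1$, $b\in\mathbf F_\delta$.

{\rm(\textit{i})} Let $\delta_1<4$ and $q\in[\frac2{2-\sqrt{\delta_1}},\infty[$. For admissible $b_n$, the semigroups $e^{-t\Lambda_q(a,b_n)}$ converge strongly in $L^q$, locally uniformly in $t\geq0$. The limit $e^{-t\Lambda_q(a,b)}$ does not depend on $\{b_n\}$. It is a positivity preserving $L^\infty$ contraction $C_0$ semigroup, of norm at most $e^{t\lambda\sqrt\delta/q}$ in $L^q$.

{\rm(\textit{ii})} Let $q\geq2$ and
\begin{equation}
\label{cond}
q\sqrt{\delta_1}<2\sigma.
\end{equation}
There are constants $\mu_0=\mu_0(d,q,c,\delta,\lambda)>0$ and $K_l=K_l(d,q,c,\delta)$ with the following property. If $\mu>\mu_0$ and $f\in L^q$, then $u:=(\mu+\Lambda_q(a,b))^{-1}f$ belongs to $W^{1,q}\cap W^{1,\frac{qd}{d-2}}$, and
\begin{equation}
\tag{$\star\star$}
\label{reg}
\|\nabla u\|_q\leq K_1(\mu-\mu_0)^{-\frac12}\|f\|_q,\qquad
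\|\nabla u\|_{\frac{qd}{d-2}}\leq K_2(\mu-\mu_0)^{\frac1q-\frac12}\|f\|_q.
\end{equation}

{\rm(\textit{iii})} If $q=2$ in {\rm(\textit{ii})}, then moreover $u\in W^{2,2}$.
\end{theorem}

\textbf{2.~}Next, we compare this with \cite[Theorem 2]{KiS1}. Part (\textit{i}) of that theorem is contained in Theorem \ref{thm2}(\textit{i}). Its parts (\textit{ii}) and (\textit{iii}) have the same conclusions as ours. Besides side conditions that we do not need, each of their four cases assumes an inequality of the form
\begin{align*}
(q-1)\kappa^2>|c|\mathfrak m&+\frac{|c|\sqrt\delta}{2}\Big[\frac{(d-2)^2}{q}+(d+3)(d-2)\Big]\\
&+\Big[\frac{q^2\delta}4+(q-2)\frac{q\sqrt\delta}2\Big]\kappa^2.
\end{align*}
(In their part (\textit{ii}) the right-hand side is called $\LL_1$ or $\LL_2$. In their part (\textit{iii}) the inequality is divided by $\kappa^2$.) With $\tau:=\frac{q\sqrt\delta}2$, it reads
\begin{equation}
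\label{H}
\kappa^2(1-\tau)(q-1+\tau)>|c|\big[\mathfrak m+\tau\kappa(\kappa+d+3)\big].
\end{equation}
The values of $\mathfrak m$ are as follows.
\begin{equation}
\label{table}
\begin{array}{l|c|c}
&c>0&-1<c<0\\ \hline
(ii)\quad d\geq4,\ q\geq d-2\ &\ \ell\ &\ d-1+(q-1)\kappa^2\\
(iii)\quad d\geq3,\ q=2&1&d-1+\kappa^2
\end{array}
\end{equation}

\begin{corollary}[{\cite[Theorem 2(\textit{ii}),\,(\textit{iii})]{KiS1}}]
\label{cor1}
In each case of \eqref{table}, \eqref{H} implies \eqref{cond}. Hence \eqref{reg} holds, and $u\in W^{2,2}$ if $q=2$.
\end{corollary}

\begin{remarks*}
1.~The upper right entry of \eqref{table} corrects a misprint. The statement in \cite{KiS1} has $-d+1+(q-2)\kappa+(q-1)\kappa^2$ in its place. Our entry is the value that the proof in \cite{KiS1} arrives at (step 3, case $-1<c<0$). It is also the constant $\ell_2$ of \cite[Theorem 1]{KiS1}, to which the authors say it reduces when $\delta=0$. With the misprinted value the assertion is false, see Appendix \ref{app_ex}.

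2.~For $c\leq0$, \eqref{cond} is just $q\sqrt\delta<2(1+c)$. So, unlike \eqref{H}, it allows every $c\in\,]-1,0[$ if $\delta$ is small.
\end{remarks*}

\section{Proof of Theorem \ref{thm1}}

Write $R:=\nabla\cdot(\omega\otimes\omega)\cdot\nabla=\partial_r^2+\frac{d-1}r\partial_r$. Away from the origin,
\[
\nabla\cdot a\cdot\nabla=(1+c)R+r^{-2}\Delta_{S^{d-1}}.
\]

\textbf{1.~}Let $\alpha_j\geq0$ solve $(1+c)\alpha_j(\alpha_j+d-2)=j(j+d-2)$. Let $\mathcal D$ be the linear span of the functions
\[
U_s:=s^{-\frac d2-\alpha_j}\,r^{\alpha_j}\,Y(\omega)\exp\Big(-\frac{r^2}{4(1+c)s}\Big),
\]
where $s>0$, $j\geq0$, and $Y$ is a spherical harmonic of degree $j$.

\begin{lemma}
\label{lem_core}
$\mathcal D$ is a core for $A_q$. There is $\beta\in\,]1-\kappa,1]$ such that every $u\in\mathcal D$ satisfies $|\nabla^ku|=O(r^{\beta-k})$ as $r\downarrow0$, for $k=1,2,3$.
\end{lemma}

\begin{proof}
On $r^{\alpha_j}YF(r)$, the operator $\nabla\cdot a\cdot\nabla$ acts on $F$ as $1+c$ times the radial Laplacian in dimension $d+2\alpha_j$. Hence $\partial_sU_s=\nabla\cdot a\cdot\nabla U_s$ for $x\neq0$. Since $U_s\in W^{1,2}$ and $C_c^\infty(\mathbb R^d\setminus\{0\})$ is dense in $W^{1,2}$, we get $U_s\in D(A_2)$ and $A_2U_s=-\partial_sU_s$. The map $s\mapsto U_s$ is $C^1$ in $L^2$ and in $L^q$. Therefore $e^{-tA_q}U_s=U_{s+t}$ and $U_s\in D(A_q)$.

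Suppose that $F\in L^{q'}$ annihilates $\mathcal D$. By the uniqueness theorem for the Laplace transform in the variable $r^2$, we have $\int_{S^{d-1}}F(r\omega)Y(\omega)d\omega=0$ for each $Y$ and a.e.\,$r$. So $F=0$, and $\mathcal D$ is dense in $L^q$. A dense subspace of the domain that is invariant under the semigroup is a core \cite[Prop.\,II.1.7]{EN}.

The derivative bounds hold with $\beta:=1\wedge\alpha_1>0$, because $U_s$ is smooth for $j=0$. The inequality $\beta>1-\kappa$ is clear if $c\leq0$ or $\kappa\geq1$. Otherwise $\sigma>0$ gives $c(1-\kappa)(d-1-\kappa)<(q-1)\kappa^2$, so
\[
(1+c)(1-\kappa)(d-1-\kappa)<d-1-2\kappa<d-1.
\]
This implies $\alpha_1>1-\kappa$.
\end{proof}

In steps 2 and 3 we fix $u\in\mathcal D$ and set
\[
\phi:=-\nabla\cdot(V^{q-2}a_0\cdot\nabla u).
\]
Since $q\geq2$, the field $V^{q-2}a_0\cdot\nabla u$ is $C^1$ away from the origin. Every vector field to which we apply the divergence theorem has Gaussian decay at infinity. At the origin it is $O(r^{q(\beta-1)-1})$, and the terms of its divergence are $O(r^{q(\beta-1)-2})$. As $q(\beta-1)+d-2>0$, all integrals converge and there are no boundary terms.

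\medskip

\textbf{2.~}Give $\mathbb R^d\setminus\{0\}$ the Riemannian metric
\[
g:=a_0^{-1}=I+(\nu^{-1}-1)\,\omega\otimes\omega.
\]
It is the metric of the graph of the convex function $(\nu^{-1}-1)^{\frac12}|x|$, so ${\rm Ric}_g\geq0$ by the Gauss equation. (For $c\geq0$ it is Euclidean.) Since $\det g$ is constant, $\Delta_g=\nabla\cdot a_0\cdot\nabla$. Thus
\begin{equation}
\label{split}
\nabla\cdot a\cdot\nabla=\Delta_g+c_+R.
\end{equation}
Put $|\nabla F|_g^2:=\nabla F\cdot a_0\cdot\nabla F$, so that $V=|\nabla u|_g$, and
\[
E_q:=\langle-\Delta_gu,\phi\rangle,\qquad I_q:=\langle|{\rm Hess}_g\,u|_g^2\,V^{q-2}\rangle,\qquad J_q:=\langle|\nabla V|_g^2\,V^{q-2}\rangle.
\]

\begin{lemma}
\label{lem_bochner}
We have $E_q\geq I_q+(q-2)J_q\geq(q-1)J_q$. For every $h\in L^q$,
\[
\langle h,\phi\rangle^2\leq(q-1)E_q\,\langle h^2V^{q-2}\rangle.
\]
\end{lemma}

\begin{proof}
Bochner's formula \cite[Ch.\,9]{P} and ${\rm Ric}_g\geq0$ give
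\[
-\nabla\Delta_gu\cdot a_0\cdot\nabla u\geq|{\rm Hess}_g\,u|_g^2-\tfrac12\Delta_gV^2.
\]
Multiplying by $V^{q-2}$ and integrating by parts, we get $E_q\geq I_q+(q-2)J_q$. Also $I_q\geq J_q$, since $|\nabla V|_g\leq|{\rm Hess}_g\,u|_g$ a.e.

Next, $\phi=-V^{q-2}\psi$, where
\[
\psi:=\Delta_gu+(q-2)\xi,\qquad\xi:=V^{-1}\nabla V\cdot a_0\cdot\nabla u
\]
($\xi:=0$ where $V=0$). Note that $|\xi|\leq|\nabla V|_g$. So $N:=\langle\psi^2V^{q-2}\rangle^{\frac12}$ satisfies
\[
N^2=E_q+(q-2)\langle\xi\psi V^{q-2}\rangle\leq E_q+(q-2)J_q^{\frac12}N\leq E_q+\frac{q-2}{\sqrt{q-1}}E_q^{\frac12}N.
\]
In other words,
\[
\Big(N-\sqrt{(q-1)E_q}\,\Big)\Big(N+\sqrt{E_q/(q-1)}\,\Big)\leq0.
\]
Hence $N^2\leq(q-1)E_q$, and the Cauchy-Schwarz inequality finishes the proof.
\end{proof}

\textbf{3.~}It remains to control the last term of \eqref{split}.

\begin{lemma}
\label{lem_radial}
$\langle A_qu,\phi\rangle\geq\sigma E_q$.
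\end{lemma}

\begin{proof}
For $c\leq0$ this is an equality. Let $c>0$, so that $g=I$ and $V=|w|$, $w:=\nabla u$. With $D:=r\partial_r$ we have $r^2R=D(D+d-2)$ and $\nabla D=(D+1)\nabla$. Therefore
\[
\nabla Ru=Rw+\frac2r\partial_rw+\frac{d-1}{r^2}w-\frac2r(Ru)\,\omega.
\]
Put $H_q:=\langle r^{-2}V^q\rangle$ and $\bar J_q:=\langle(\partial_rV)^2V^{q-2}\rangle\leq J_q$. Integration in $r$ gives $\langle r^{-1}V^{q-1}\partial_rV\rangle=-\kappa H_q$, and hence Hardy's inequality $\kappa^2H_q\leq\bar J_q$. Pairing the formula for $\nabla Ru$ with $-V^{q-2}w$, we obtain
\[
\langle-Ru,\phi\rangle=\Big\langle|\partial_rw|^2+\frac{2\partial_ru}{r}Ru,\,V^{q-2}\Big\rangle+(q-2)\bar J_q-(d-1-2\kappa)H_q.
\]
Complete the square:
\[
\frac{2\partial_ru}{r}Ru=2\,\frac{\partial_ru}r\,\partial_r^2u+\frac1\theta\Big(\frac{\partial_ru}r\Big)^2\geq-\theta(\partial_r^2u)^2\geq-\theta|\partial_rw|^2.
\]
Since $|\partial_rw|\geq|\partial_rV|$, it follows that
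\[
\langle-Ru,\phi\rangle\geq(q-1-\theta)\bar J_q-(d-1-2\kappa)H_q\geq-\ell H_q.
\]
Finally, $(q-1)\kappa^2H_q\leq E_q$ by Lemma \ref{lem_bochner}, and \eqref{split} yields the claim.
\end{proof}

\textbf{4.~}Let $u\in\mathcal D$ and $h:=(\mu+A_q)u$. Since $\langle u,\phi\rangle=\|V\|_q^q$, Lemmas \ref{lem_bochner} and \ref{lem_radial} give
\[
\mu\|V\|_q^q+\sigma E_q\leq\langle h,\phi\rangle\leq\frac\sigma2E_q+\frac{q-1}{2\sigma}\langle h^2V^{q-2}\rangle.
\]
As $E_q\geq(q-1)J_q\geq(q-1)\frac{4\nu}{q^2}\|\nabla V^{\frac q2}\|_2^2$, this proves \eqref{key} on $\mathcal D$. By H\"{o}lder's inequality, \eqref{key} implies
\begin{equation}
\label{grad}
\|\nabla u\|_q\leq C\mu^{-\frac12}\|(\mu+A_q)u\|_q.
\end{equation}
If $q=2$, we have also shown that $I_2\leq\sigma^{-2}\|h\|_2^2$. The Christoffel symbols of $g$ are $O(r^{-1})$, so Hardy's inequality gives
\[
\|\nabla^2u\|_2^2\leq C\big(I_2+\|r^{-1}V\|_2^2\big)\leq C'I_2\leq C''\|h\|_2^2.
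\]

This bound and \eqref{grad} are linear, so they extend from the core to $D(A_q)$. If $u_k\in\mathcal D$ tend to $u$ in the graph norm, then $V(u_k)\rightarrow V(u)$ in $L^q$ by \eqref{grad}. Thus the first and the last terms of \eqref{key} converge, while the middle one is lower semicontinuous. Theorem \ref{thm1} follows. \qed

\section{Proof of Theorem \ref{thm2}}

Assertion (\textit{i}) is proved in Appendix \ref{app_exist}. It applies under \eqref{cond}, since then $\sigma>0$, $\delta_1<1$ and $q\geq2>\frac2{2-\sqrt{\delta_1}}$.

\smallskip

\textit{Proof of (ii)}. Let $\{b_n\}$ be admissible. By \eqref{grad} and its obvious $L^2$ counterpart, $b_n\cdot\nabla(\mu+A)^{-1}$ has norm less than $1$ in both $L^2$ and $L^q$ for large $\mu$. The Neumann series for the resolvent therefore converges in both spaces. It follows that $\Lambda_q(a,b_n)=A_q+b_n\cdot\nabla$ with domain $D(A_q)$.

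Let $\mu>\lambda\sqrt\delta/q$, $u_n:=(\mu+\Lambda_q(a,b_n))^{-1}f$ and $V:=V(u_n)$. Then $u_n\in D(A_q)$ and
\[
(\mu+A_q)u_n=h_n:=f-b_n\cdot\nabla u_n.
\]
Apply \eqref{fb} to $\varphi=V^{\frac q2}$. For every $\varepsilon>0$,
\[
\langle h_n^2V^{q-2}\rangle\leq(1+\varepsilon)\frac\delta\nu\Big(\|\nabla V^{\frac q2}\|_2^2+\lambda\|V\|_q^q\Big)+\Big(1+\frac1\varepsilon\Big)\|f\|_q^2\|V\|_q^{q-2}.
\]
Condition \eqref{cond} says exactly that $\frac\delta\nu<\frac{4\sigma^2\nu}{q^2}$. Fix $\varepsilon$ so that this remains true with the factor $1+\varepsilon$ on the left. Then \eqref{key} yields
\begin{equation}
\label{final}
(\mu-\mu_0)\|V\|_q^q+\|\nabla V^{\frac q2}\|_2^2\leq C\|f\|_q^2\|V\|_q^{q-2}
\end{equation}
for $\mu>\mu_0:=\frac{(q-1)(1+\varepsilon)\lambda\delta}{2\sigma\nu}\vee\frac{\lambda\sqrt\delta}q$, with $C=C(d,q,c,\delta)$.

The first term of \eqref{final} gives $\|V\|_q^2\leq C(\mu-\mu_0)^{-1}\|f\|_q^2$. The second then gives $\|\nabla V^{\frac q2}\|_2^2\leq C^{\frac q2}(\mu-\mu_0)^{1-\frac q2}\|f\|_q^q$. By Sobolev's inequality, \eqref{reg} holds for $u_n$. By (\textit{i}), $u_n\rightarrow u$ in $L^q$, so \eqref{reg} holds for $u$ by weak compactness. Lastly, $u\in W^{1,q}$ implies $|u|^{\frac q2}\in W^{1,2}$, so $u\in L^{\frac{qd}{d-2}}$.

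\smallskip

\textit{Proof of (iii)}. For $q=2$, the last two displays show that $\sup_n\|h_n\|_2<\infty$. By Theorem \ref{thm1}, $\{u_n\}$ is bounded in $W^{2,2}$. Hence $u\in W^{2,2}$. \qed

\section{Proof of Corollary \ref{cor1}}

Every entry of \eqref{table} satisfies $\mathfrak m\leq d-1+(q-1)\kappa^2$. Since $q\geq2$ and $d\geq3$,
\[
(q-1)\kappa(d+3)\geq\tfrac12(d-2)(d+3)\geq d-1.
\]
Hence $\kappa(\kappa+d+3)\geq\frac{\mathfrak m}{q-1}$, and the right-hand side of \eqref{H} is at least $|c|\mathfrak m\frac{q-1+\tau}{q-1}$. Cancelling the factor $q-1+\tau$, we obtain
\[
\tau<1-\frac{|c|\mathfrak m}{(q-1)\kappa^2}.
\]
If $c<0$, then $\mathfrak m\geq(q-1)\kappa^2$, so $\tau<1+c$. If $c>0$, then $\mathfrak m\geq\ell_+$, because $\ell>0$ for $q\geq d-2$ and $\ell=1-(1-\theta)\kappa^2$ for $q=2$. So $\tau<\sigma$. In both cases $\tau<\nu\sigma$, which is \eqref{cond}. \qed

\appendix

\section{}
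\label{app_exist}

Here we prove Theorem \ref{thm2}(\textit{i}). The scheme, a tail bound plus a local Cauchy estimate, is that of \cite{KiS2,KiS1}. We replace their cutoff functions by exponential weights, so that one inequality gives both.

Let $f$ be bounded with compact support, and put $u_n:=e^{-t\Lambda_2(a,b_n)}f$. Then $|u_n|\leq\|f\|_\infty$. Let $\rho>0$ be a bounded Lipschitz function with $|\nabla\rho|\leq\rho$, and let $p\geq2$. The function $v=u_n$, or $v=u_n-u_m$, solves
\[
(\partial_t+A_2+b_n\cdot\nabla)v=F
\]
with $F=0$, respectively $F=(b_m-b_n)\cdot\nabla u_m$. Multiply by $p\rho^2v|v|^{p-2}$ and put $z:=|v|^{\frac p2}$. Since $a\geq\nu I$,
\begin{equation}
\label{energy}
\begin{split}
\frac d{dt}\|\rho z\|_2^2+\frac{4\nu}{p'}\|\rho\nabla z\|_2^2\leq{}&2\|(\rho b_n+2a\cdot\nabla\rho)z\|_2\|\rho\nabla z\|_2\\
&+p\langle\rho^2|F||v|^{p-1}\rangle.
\end{split}
\end{equation}
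Note that $p\geq\frac2{2-\sqrt{\delta_1}}$ is equivalent to $\frac{4\nu}{p'}\geq2\sqrt\delta$.

\medskip

\textbf{1.~}By \eqref{fb},
\[
2\|b_nz\|_2\|\nabla z\|_2\leq2\sqrt\delta\|\nabla z\|_2^2+\lambda\sqrt\delta\|z\|_2^2.
\]
If $q\geq2$, then \eqref{energy} with $\rho=1$, $p=q$, $v=u_n$ gives
\begin{equation}
\label{quasi}
\|u_n(t)\|_q^q\leq\|f\|_q^q+\lambda\sqrt\delta\int_0^t\|u_n\|_q^q\,ds.
\end{equation}
If $q<2$, take $f\geq0$, which suffices by positivity. Use the multiplier $qG(u_n)$ and the function $z=Z(u_n)$, where
\[
G(s):=(s+\varepsilon)^{q-1}-\varepsilon^{q-1},\qquad Z(s):=(s+\varepsilon)^{\frac q2}-\varepsilon^{\frac q2}.
\]
We have $qG'=\frac4{q'}(Z')^2$, $0\leq qG\leq2ZZ'$ and $Z^2\leq s^q$. So the same computation applies, and it gives \eqref{quasi} as $\varepsilon\downarrow0$. By Gronwall's lemma,
\begin{equation}
\label{norm}
\|e^{-t\Lambda_q(a,b_n)}\|_{q\rightarrow q}\leq e^{t\lambda\sqrt\delta/q}.
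\end{equation}

\textbf{2.~}Fix $p>2\vee\frac2{2-\sqrt{\delta_1}}$ and $T<\infty$. Below $t\leq T$, and $C$ does not depend on $n$, $m$, $t$, $k$. By \eqref{fb}, $\|\rho b_nz\|_2\leq\sqrt\delta\|\rho\nabla z\|_2+C\|\rho z\|_2$. Since $\frac{4\nu}{p'}>2\sqrt\delta$, \eqref{energy} gives
\begin{equation}
\label{weighted}
\frac d{dt}\langle\rho^2|v|^p\rangle\leq C\langle\rho^2|v|^p\rangle+p\langle\rho^2|F||v|^{p-1}\rangle.
\end{equation}
Take $v=u_n$, $\rho=e^{r\wedge k}$, and let $k\rightarrow\infty$. We obtain the tail bound
\begin{equation}
\label{tail}
\langle e^{2r}|u_n|^p\rangle\leq C.
\end{equation}

Now take $\rho=e^{-r}$. By \eqref{fb}, $\|e^{-r/2}b_n\|_2\leq C$. Together with the convergence in $L^2_{\loc}$, this gives $\|\rho(b_n-b_m)\|_2\rightarrow0$ as $n,m\rightarrow\infty$. Inequality \eqref{energy} with exponent $2$ and $v=u_m$ has right-hand side at most $C\|\rho\nabla u_m\|_2$. Hence $\int_0^T\|\rho\nabla u_m\|_2^2\,dt\leq C$. Then \eqref{weighted} with $v=u_n-u_m$ yields
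\begin{equation}
\label{cauchy}
\langle e^{-2r}|u_n-u_m|^p\rangle\leq C\|\rho(b_n-b_m)\|_2\rightarrow0.
\end{equation}

\textbf{3.~}Use H\"{o}lder's inequality with \eqref{cauchy} inside a large ball, and with \eqref{tail} outside it. This shows that $\{u_n\}$ is Cauchy in $C([0,T],L^1)$. Being uniformly bounded, it is Cauchy in $C([0,T],L^q)$. By \eqref{norm}, the convergence extends to all $f\in L^q$. The semigroup law, strong continuity, positivity, $L^\infty$ contractivity and \eqref{norm} all pass to the limit. Interlacing two admissible sequences shows that they have the same limit. Taking Laplace transforms, we also get the strong convergence of the resolvents for $\mu>\lambda\sqrt\delta/q$. \qed

\section{}
\label{app_ex}

This appendix is not used in the proofs. It shows that the correction in Remark 1 is necessary. As printed, case (\textit{ii})\,2) of \cite[Theorem 2]{KiS1} assumes that $d\geq4$, $q\geq d-2$, $-1<c<0$,
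\[
\delta<1\wedge\frac4{(d-2)^2},\qquad1+c\Big(1+\frac\tau2\Big)\geq0,
\]
and that \eqref{H} holds with $\mathfrak m=-d+1+(q-2)\kappa+(q-1)\kappa^2$.

Fix $d\geq4$ and a point $x_0$ with $|x_0|=3$. Let $q\geq2(d-2)$, $y:=x-x_0$ and $\Phi:=y_1|y|^{-\kappa}$. Then
\[
\tfrac12|y|^{-\kappa}\leq|\nabla\Phi|\leq|y|^{-\kappa},\qquad|\nabla^2\Phi|\leq C(d)\kappa|y|^{-1-\kappa}.
\]
Define
\[
b:=\mathbf 1_{\{|y|<1\}}\frac{\sum_{i,j}a_{ij}\partial_i\partial_j\Phi}{|\nabla\Phi|^2}\,\nabla\Phi.
\]
There is a constant $\tau=\tau(d)$ such that $|b|\leq\tau\kappa|y|^{-1}$ for all these $q$ and all $c\in\,]-1,0[$. By Hardy's inequality, $b\in\mathbf F_\delta$ with $\frac{q\sqrt\delta}2=\tau$. Fix $c:=-(1+\frac\tau2)^{-1}$ and let $q\rightarrow\infty$. Then $\delta\rightarrow0$, the left-hand side of \eqref{H} tends to $0$, and its right-hand side tends to $-|c|$. So for large $q$ all the printed hypotheses hold, and $\delta_1<1$.

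Let $u:=\zeta\Phi$, where $\zeta\in C_c^\infty(\{|y|<2\})$ equals $1$ for $|y|\leq1$. Then $u\in W^{2,2}\cap D(A_2)$ and $b\cdot\nabla u\in L^2$. By the choice of $b$, the second derivatives of $u$ cancel in
\[
f:=(\mu+A_2+b\cdot\nabla)u
\]
for $|y|<1$. Thus $f=O(|y|^{-\kappa})$ and $f\in L^2\cap L^q$. For $b_n=\mathbf 1_{\{|b|\leq n\}}b$ we have $(\mu+\Lambda_2(a,b_n))u\rightarrow f$ in $L^2$. By Theorem \ref{thm2}(\textit{i}), for every large $\mu$,
\[
u=(\mu+\Lambda_2(a,b))^{-1}f=(\mu+\Lambda_q(a,b))^{-1}f.
\]
But $|\nabla u|^{\frac{qd}{d-2}}$ is comparable to $|y|^{-d}$ near $x_0$, so $u\notin W^{1,\frac{qd}{d-2}}$.

\end{document}
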